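# A SHORT PROOF OF THE CRITICAL THRESHOLDS IN ISOTROPIC EULER-POISSON EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engelberg, Liu and Tadmor showed that global smoothness for the repulsive, pressureless Euler-Poisson equations, on the line or with radial symmetry, is governed by a pointwise critical threshold. We give a short, self-contained proof of their theorem in all dimensions. The multi-dimensional threshold is read off, in sharp form, from one identity, obtained by differentiating the energy of a particle with respect to its label. Combined with scaling, the same identity removes the restriction to expanding flows. It replaces the known case-by-case criteria by a sign test at infinity and at no more than three instants.

**AMS subject classification:** Primary 35Q35; Secondary 35B30.

**Key Words:** Euler-Poisson equations, critical threshold, isotropic flow, Wronskian, scaling.

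**Contents.** 1. Introduction. 2. Critical thresholds – the planar model. 3. Critical thresholds – expanding multi-D flows. 4. Critical thresholds – multi-D flows with velocity of either sign.

## 1. Introduction

A cold cloud of like charges, moving isotropically in $\nu+1$ dimensions, obeys

$$
(nr^\nu)_t+(nur^\nu)_r=0,\qquad u_t+uu_r=kE,\qquad (r^\nu E)_r=nr^\nu. \tag{1.1}
$$

The density is $n\ge0$, the velocity is $u$, the electric field is $E$, and the constant $k>0$ measures the repulsion. The variable $r$ ranges over $I=\mathbb R$ if $\nu=0$, and over $I=(0,\infty)$ if $\nu\ge1$.

Without the field, any negative initial slope of $u$ produces a shock. Engelberg, Liu and Tadmor [3] discovered that repulsion withstands a finite amount of compression. On the line, the solution stays smooth exactly when $u_0'>-\sqrt{2kn_0}$. For expanding flows in higher dimensions, they found an upper threshold which guarantees smoothness and lower thresholds which force breakdown. This threshold theorem for (1.1) is the subject of the present paper. It consists of Theorems 2.2, 5.4 and 5.6–5.10 of [3], in the numbering of the arXiv version. We do not consider the variants with background, relaxation or viscosity.

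The multi-dimensional proof in [3] proceeds dimension by dimension. It integrates the particle paths, and establishes cylindrical and spherical breakdown through two different parametric representations. Masaki [5] carried that method to a necessary and sufficient condition, stated in six propositions according to the dimension and the sign of $u_0$. Wei, Tadmor and Bae [8] obtained a sharp threshold for expanding flows. Tan [7] characterized the subcritical data through a system of four ODEs. Bhatnagar and Liu [1] analyzed that system using a nonlinear auxiliary quantity and a pair of comparison functions. Rozanova and Turzynsky [6] linearized the problem and obtained hypergeometric criteria.

We use instead the Wronskian of two functions of time: the velocity of a particle and the Jacobian $\Gamma$ of the flow. Conservation of energy gives this Wronskian in one line, for all dimensions and either direction of motion. No parametric representations, phase plane analysis or local existence theory for (1.1) are needed. The only tools are the inverse function theorem and the standard theory of ODEs with parameters.

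The simplification concerns the multi-dimensional part, where the length of the known proofs lies. The explicit calculations for $\nu=0$ and $\nu=3$ already take only a few lines in [3]; we reproduce them and do not claim to shorten them. Sharp criteria are due to [5, 8, 1], and our formulas have precedents. The integral (3.4) occurs in [3, 5], where it comes from differentiating a travel time. Up to normalization, our Wronskian is the auxiliary quantity of [1]. Formula (4.1) has a classical counterpart for gravitating dust [4], and a two-term counterpart for confined flows [2]. Our contribution is the short route from these formulas to the complete result.

Section 2 reduces (1.1) to the positivity of $\Gamma$ and treats the line. Section 3 completes the proof of the theorem of [3]. Section 4, which that proof does not need, allows inward velocities.

## 2. Critical thresholds – the planar model

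### 2.1. Particle paths and the indicator function

In this subsection $\nu\ge0$ is arbitrary. Following [3], put $\rho=nr^\nu$ and $e=Er^\nu$. Integrate the mass equation in $r$, with no flux through the origin or, on the line, through infinity. This gives

$$
e_t+ue_r=0,\qquad u_t+uu_r=ke\,r^{-\nu},\qquad \rho=e_r. \tag{2.1}
$$

We take $n_0\ge0$ continuous and $u_0$ of class $C^1$ on $\bar I$. For $\nu\ge1$ we have $e_0(\alpha)=\int_0^\alpha\rho_0$, while for $\nu=0$ any primitive of $\rho_0$ will do. A *smooth solution* on $[0,T)$ is a pair $e,u\in C^1(I\times[0,T))$ which satisfies (2.1) and takes these data.

Dots denote time derivatives, and primes denote derivatives of the data with respect to the label $\alpha\in I$. Define $r(\alpha,t)$ by

$$
\ddot r=ke_0(\alpha)r^{-\nu},\qquad r(\alpha,0)=\alpha,\qquad \dot r(\alpha,0)=u_0(\alpha). \tag{2.2}
$$

Then $r$ and $\dot r$ are $C^1$ in $(\alpha,t)$, and the indicator function $\Gamma:=\partial_\alpha r$ solves

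$$
\ddot\Gamma+\nu ke_0r^{-\nu-1}\Gamma=k\rho_0r^{-\nu},\qquad \Gamma(\alpha,0)=1,\qquad \dot\Gamma(\alpha,0)=u_0'. \tag{2.3}
$$

**Lemma 2.1.** *Suppose that the paths (2.2) exist in $I$ for all $t\ge0$. If there is a smooth solution on $[0,T)$, then $\Gamma>0$ on $I\times[0,T)$, and along the paths*

$$
e=e_0,\qquad u=\dot r,\qquad \rho=\rho_0/\Gamma,\qquad u_r=\dot\Gamma/\Gamma. \tag{2.4}
$$

*Conversely, suppose that $\Gamma>0$ on $I\times[0,T)$ and that $r(\cdot,t)$ maps $I$ onto $I$ for each $t<T$. Then (2.4) defines the unique smooth solution on $[0,T)$.*

*Proof.* Along the integral curve of $u$ issuing from $\alpha$, the function $e$ is constant. The curve therefore solves (2.2), so it exists throughout $[0,T)$ and equals $r(\alpha,\cdot)$. Differentiating $\dot r=u(r,t)$ and $e(r,t)=e_0$ in $\alpha$ gives $\dot\Gamma=u_r\Gamma$ and $\rho\Gamma=\rho_0$. Hence $\Gamma>0$ and (2.4) holds.

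Under the converse hypotheses, $(\alpha,t)\mapsto(r(\alpha,t),t)$ is a $C^1$ diffeomorphism of $I\times[0,T)$. Thus $e:=e_0$ and $u:=\dot r$ are $C^1$ functions of $(r,t)$, and the chain rule turns (2.2) into (2.1). Uniqueness follows from the first part. □

The same construction gives a $C^m$ solution when $e_0,u_0\in C^m$.

Call a label $\alpha$ *subcritical* if $\Gamma(\alpha,t)>0$ for all $t\ge0$, and *supercritical* otherwise. No smooth solution survives a zero of $\Gamma$. As a first zero is approached along a path, $\int u_r\,dt=\ln\Gamma\to-\infty$, and $\rho\to\infty$ if $\rho_0>0$.

### 2.2. The planar threshold

Let $\nu=0$ and $\sigma:=\sqrt{2k\rho_0}$. Equation (2.3) reads $\ddot\Gamma=k\rho_0$, so

$$
\Gamma=1+u_0't+\tfrac k2\rho_0t^2=\left(1-\tfrac12\sigma t\right)^2+(u_0'+\sigma)t. \tag{2.5}
$$

As in [3, §2], we take the total charge to be finite.

**Theorem 2.2** (Critical threshold on the line). *Let $\nu=0$ and $\rho_0\in L^1(\mathbb R)$. There is a global smooth solution if and only if*

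$$
u_0'(\alpha)>-\sqrt{2k\rho_0(\alpha)}\qquad\text{for all }\alpha\in\mathbb R, \tag{2.6}
$$

*with equality allowed where $\rho_0=0$. The solution is given by (2.4) and (2.5). In particular, $t^2\rho\to2/k$ and $tu_r\to2$ along every path with $\rho_0>0$. If (2.6) fails, the life span is the finite number $T:=\inf\{t\ge0:\Gamma(\alpha,t)=0\text{ for some }\alpha\}$.*

*Proof.* If $\sigma>0$, then (2.5) is positive for all $t\ge0$ exactly when $u_0'+\sigma>0$; for necessity take $t=2/\sigma$. If $\sigma=0$, then $\Gamma=1+u_0't$. So (2.6) is equivalent to $T=\infty$.

By Lemma 2.1 it remains to show that $r(\cdot,t)$ is onto for $t<T$. Choose $s\in(t,T)$. Then

$$
\Gamma(\alpha,t)\ge\Gamma(\alpha,t)-\frac ts\Gamma(\alpha,s)=1-\frac ts-\frac k2t(s-t)\rho_0(\alpha).
$$

The right side has integral $+\infty$ over each half-line in $\alpha$, which proves the claim. □

*Remark 2.1.* The half-line version [3, Theorem 5.4], with $u_0(0)=0$, follows by extending $e_0$ and $u_0$ as odd functions. If $u_0\ge0$ on the half-line, the charge need not be finite, because $r\ge\alpha$ there.

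## 3. Critical thresholds – expanding multi-D flows

### 3.1. The derivative of the energy

From now on $\nu\ge1$. For a given label $\alpha$, put

$$
N(s):=\int_\alpha^s\frac{d\xi}{\xi^{\nu}},\qquad N_\infty:=N(\infty),\qquad z:=kE_0-u_0u_0'.
$$

Thus $N_\infty=\infty$ for $\nu=1$, and $N_\infty=\alpha^{1-\nu}/(\nu-1)$ for $\nu\ge2$. The energy integral of (2.2) is

$$
\dot r^2=u_0^2+2ke_0N(r). \tag{3.1}
$$

Differentiate it with respect to $\alpha$. Since $\partial_\alpha[N(r)]=r^{-\nu}\Gamma-\alpha^{-\nu}$, we obtain the basic identity

$$
\boxed{\ \dot r\,\dot\Gamma-\ddot r\,\Gamma=k\rho_0N(r)-z.\ } \tag{3.2}
$$

### 3.2. Upper and lower thresholds

As in [3, §5], let the flow be expanding, that is, $u_0(\alpha)>0$ for $\alpha>0$. Continuity of the radial velocity field at the center requires $u_0(0)=0$. From $0\le\ddot r\le kE_0$ we get

$$
\alpha+u_0t\le r\le\alpha+u_0t+\tfrac k2E_0t^2. \tag{3.3}
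$$

So each path is global and sweeps out $[\alpha,\infty)$, and $r(\cdot,t)$ maps $I$ onto $I$.

The left side of (3.2) is $\dot r^2\frac{d}{dt}(\Gamma/\dot r)$. Writing $U(s):=(u_0^2+2ke_0N(s))^{1/2}$, so that $dt=dr/U(r)$, we find

$$
\frac{\Gamma}{\dot r}=\frac1{u_0}-\int_\alpha^{r}\frac{z-k\rho_0N(s)}{U(s)^3}\,ds. \tag{3.4}
$$

The slope $u_0'$ enters only through $z$. To locate its critical value, define

$$
F(h):=k\rho_0u_0\int_\alpha^\infty\frac{(h-N(s))_+}{U(s)^3}\,ds. \tag{3.5}
$$

This function is continuous on $[0,N_\infty)$, and $F(0)=0$.

**Theorem 3.1** (Critical thresholds for expanding flows, $\nu\ge1$). *There is a global smooth solution if every label $\alpha>0$ is subcritical. Otherwise breakdown occurs in finite time. Moreover, the following hold at each label.*

*(i) If $F(h)=1$ for some $h\in(0,N_\infty)$, then $\alpha$ is subcritical if and only if*

$$
u_0'>-\frac k{u_0}\big[n_0\alpha^\nu h-E_0\big]. \tag{3.6}
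$$

*Such an $h$ exists whenever $\nu\in\{1,2\}$ and $n_0(\alpha)>0$.*

*(ii) If $\nu\ge2$, then $\alpha$ is supercritical provided*

$$
u_0'<-\frac k{u_0}\Big[\frac{n_0\alpha}{\nu-1}-E_0\Big]. \tag{3.7}
$$

*When no $h$ as in (i) exists, this condition is also necessary.*

*(iii) If $e_0(\alpha)>0$ and $u_0'\le-\sqrt{2kn_0}$, then $\alpha$ is supercritical.*

*(iv) Let $\nu=3$ and $K:=u_0u_0'-kE_0+\frac k2n_0\alpha$. Then $\alpha$ is subcritical if and only if $K\ge0$ and $(\alpha u_0)'>-2\sqrt{\alpha K}$, with equality allowed when $K=0$.*

*Proof.* The opening assertions follow from Lemma 2.1 and (3.3).

(i) For $z=k\rho_0h$, the right side of (3.4) attains its minimum at the radius where $N(r)=h$, and this minimum is $(1-F(h))/u_0=0$. For each $r>\alpha$, the right side is strictly decreasing in $z$. Hence it is positive for all $r\ge\alpha$ exactly when $z<k\rho_0h$, which is (3.6).

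If $\nu\le2$ and $n_0>0$, monotone convergence gives $F(h)\to\infty$ as $h\uparrow N_\infty$, so a root exists. Indeed, $N_\infty=\infty$ for $\nu=1$, while for $\nu=2$ the function $U$ is bounded and $N_\infty-N(s)=1/s$.

(ii) Condition (3.7) says that $z>k\rho_0N_\infty$. Since $U$ is bounded, the integrand in (3.4) then exceeds a positive constant, and $\Gamma$ becomes negative.

If $F=1$ has no root in $(0,N_\infty)$, then $F(N_\infty)\le1$ by continuity and monotone convergence. For $z\le k\rho_0N_\infty$ and finite $r$, it follows that

$$
\frac{u_0\Gamma}{\dot r}\ge1-k\rho_0u_0\int_\alpha^r\frac{N_\infty-N(s)}{U(s)^3}\,ds>0.
$$

(iii) Suppose that $\Gamma$ stays positive. Since $r\ge\alpha$, equation (2.3) gives $\ddot\Gamma<kn_0$, and therefore

$$
\Gamma\le1+u_0't+\tfrac k2n_0t^2\le\big(1-t\sqrt{kn_0/2}\big)^2.
$$

This is impossible if $n_0>0$. If $n_0=0$, then $\Gamma$ is strictly concave with $\dot\Gamma(\alpha,0)\le0$, which is also impossible.

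(iv) By (3.1), $\frac12\frac{d^2}{dt^2}r^2=\dot r^2+ke_0r^{-2}=u_0^2+k\alpha E_0$. Integrating in $t$ and then differentiating in $\alpha$ gives

$$
r^2=\alpha^2+2\alpha u_0t+(u_0^2+k\alpha E_0)t^2,\qquad r\Gamma=\alpha+(\alpha u_0)'t+Kt^2. \tag{3.8}
$$

Positivity requires $K\ge0$. In that case $r\Gamma=(\sqrt\alpha-t\sqrt K)^2+\big((\alpha u_0)'+2\sqrt{\alpha K}\big)t$, and we conclude as in Theorem 2.2. □

*Remark 3.1.* The parts of Theorem 3.1 correspond to the statements of [3] as follows.

- Part (i) contains Theorems 5.6 and 5.9, together with their converses. For $\nu=1$, the substitution $\eta=N(s)$ turns $F(h)=1$ into [3, (5.36)]. For $\nu\ge2$, setting $\eta=(\nu-1)N(s)$ and $h_\nu=(\nu-1)h$ gives [3, (5.42)], in which the printed factor $n_0\alpha$ should be $n_0\alpha^\nu$.
- Part (ii) contains Theorem 5.8 and Remark 5.4.
- Part (iii) extends Theorem 5.7 from $\nu=1$ to all $\nu\ge1$. If $e_0(\alpha)=0$, then $\Gamma=1+u_0't$, and the label is supercritical exactly when $u_0'<0$.
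- Part (iv) is Theorem 5.10 in the corrected form given in [5]. The explicit velocity and density follow from (2.4) and (3.8). With a missing factor $k$ restored, the condition printed in [3] is $((\alpha u_0)')^2<4\alpha K$. It is sufficient but not necessary: the data $n_0=1$, $u_0=\alpha^3$ violate it for large $\alpha$, although every coefficient in (3.8) is positive.

## 4. Critical thresholds – multi-D flows with velocity of either sign

Now let $n_0>0$ on $[0,\infty)$, and let $u_0$ be bounded below with $u_0(0)=0$. Since $N(0+)=-\infty$, the energy integral (3.1) keeps each path away from the origin, so the paths are global. A bounded path would have $\ddot r$ bounded below by a positive constant, which is absurd. By convexity, $r\to\infty$ and $\dot r$ increases strictly to

$$
Q:=(u_0^2+2ke_0N_\infty)^{1/2}\in(0,\infty].
$$

A particle passes outward through its initial radius with speed $|u_0|$. Hence (3.3) remains true with $|u_0|$ in the upper bound, and $r(\cdot,t)$ is onto. By Lemma 2.1, there is a global smooth solution exactly when all labels are subcritical.

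The integral (3.4) is singular at a turning point, but the identity (3.2) is not. Set

$$
\lambda:=\frac{\rho_0}{2e_0},\qquad q:=u_0^2+\frac z\lambda,\qquad H:=k\alpha E_0+\frac{\nu-1}2u_0^2>0,
$$

$$
a:=\frac{\lambda q}{H},\qquad b:=\frac{\alpha(u_0'-\lambda u_0)+\frac{\nu-1}2u_0}{H},\qquad c:=\lambda-\frac{\nu+1}2a.
$$

**Theorem 4.1** (Sign test for general isotropic flows, $\nu\ge1$). *The indicator function is*

$$
\Gamma=ar+(b+ct)\dot r. \tag{4.1}
$$

*The label $\alpha$ is subcritical if and only if both of the following hold.*

*(i) The expression (4.1) is positive at those times $t\ge0$, at most three in number, at which $\dot r=0$ or $\dot r^2=q$.*

*(ii) The limit $\ell:=\lim_{t\to\infty}(ar/\dot r+b+ct)\in[-\infty,\infty]$ is nonnegative.*

*Condition (ii) always holds if $q<Q^2$, and always fails if $q>Q^2$.*

*Proof.* Let $L:=\partial_t^2+\nu ke_0r^{-\nu-1}$, so that (2.3) reads $L\Gamma=2\lambda\ddot r$. Dilation of space, translation of time and dilation of time suggest trying $r$, $\dot r$ and $t\dot r$. Indeed, (2.2) gives

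$$
Lr=(\nu+1)\ddot r,\qquad L\dot r=0,\qquad L(t\dot r)=2\ddot r.
$$

The constants above satisfy

$$
(\nu+1)a+2c=2\lambda,\qquad a\alpha+bu_0=1,\qquad (a+c)u_0+bkE_0=u_0'.
$$

Thus both sides of (4.1) solve the initial value problem (2.3), and they coincide.

Next, (3.1) and (3.2) give, wherever $\dot r\ne0$,

$$
\frac d{dt}\Big(\frac\Gamma{\dot r}\Big)=\lambda\Big(1-\frac q{\dot r^2}\Big). \tag{4.2}
$$

The times in (i) cut $[0,\infty)$ into at most four intervals, inside each of which $\Gamma/\dot r$ is strictly monotone. In particular $\ell$ exists, and (i) and (ii) are necessary.

Conversely, assume (i) and (ii). Inside each interval $\Gamma$ has at most one zero, and would change sign there. On a bounded interval it is positive at both ends, so it has no zero. Inside the last interval $\dot r>0$, and $\Gamma/\dot r$ starts out positive and tends strictly monotonically to $\ell\ge0$. So $\Gamma$ has no zero there either.

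Finally, the right side of (4.2) tends to $\lambda(1-q/Q^2)$. Hence $\ell=+\infty$ if $q<Q^2$, and $\ell=-\infty$ if $q>Q^2$. □

*Remark 4.1.* At a turning point $\Gamma=ar$, so the test there is simply $q>0$. At the other test times, (3.1) gives the radius as an elementary function $R(\dot r)$ of the velocity. The velocity $w$ is reached at time $(ke_0)^{-1}\int_{u_0}^wR(p)^\nu\,dp$. Thus (i) is an explicit condition on the data.

*Remark 4.2.* The center imposes no further condition, either here or in Section 3. In terms of $y:=r/\alpha$, equations (2.2) and (2.3) become

$$
\ddot y=k\frac{E_0}\alpha y^{-\nu},\qquad \ddot\Gamma+\nu k\frac{E_0}\alpha y^{-\nu-1}\Gamma=kn_0y^{-\nu}.
$$

As $\alpha\to0$, we have $E_0/\alpha\to n_0(0)/(\nu+1)$ and $u_0/\alpha\to u_0'(0)$. The solution $y_*$ of the limiting problem for $y$ is global and positive, because $n_0(0)>0$ here and $u_0'(0)\ge0$ in Section 3. It also solves the limiting problem for $\Gamma$. Hence $y$ and $\Gamma$ both tend to $y_*$, locally uniformly in $t$. Therefore $n=n_0/(y^\nu\Gamma)$, $u_r=\dot\Gamma/\Gamma$ and $u/r=\dot y/y$ extend continuously to $r=0$.
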